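\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ue}{\mathbf{e}}

\begin{document}

\title{Halving the Update Exponent for Multi-Dimensional Stabbing-Max}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a fully dynamic data structure for stabbing-max queries on $n$ axis-parallel rectangles in any fixed dimension $d$. A query takes $\log^{d+o(1)}n$ time in the worst case. An insertion or a deletion takes $\log^{d/2+1+o(1)}n$ expected amortized time, and the expected space is $n\log^{d/2+1+o(1)}n$.

Earlier solutions pay roughly one logarithmic factor per dimension in every update. Ours pays one factor for every two dimensions and has the same query exponent.
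\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ axis-parallel rectangles in $\mathbb{R}^d$, where every rectangle $s$ has a priority $p(s)$. A stabbing-max query gives a point $q$ and asks for the rectangle of highest priority among those that contain $q$. This is the geometric form of packet classification, with rectangles as rules and dimensions as header fields. A multi-level segment tree cuts a rectangle into about $\log^d n$ pieces, and an update handles all of them. We show that, amortized, about $\log^{d/2+1}n$ pieces suffice. They can be chosen online, although we do not know which rectangles will be deleted and what their deletion will uncover.

{\bf Previous Work.}
The one-dimensional problem was studied by Kaplan, Molad and Tarjan~\cite{KMT03} and by Thorup~\cite{Th03}. Agarwal, Arge and Yi~\cite{AAY05} obtained $O(\log n)$ time for all operations, which becomes $O(\log^d n)$ in $d$ dimensions. Nekrich~\cite{N11} reduced the query and deletion times to $O((\log n/\log\log n)^d)$, with insertions slower by a factor of $\log\log n$. His update bounds are amortized, and his structure takes $O(n(\log n/\log\log n)^{d-1})$ space. For $d=1$ his query time matches the lower bound of~\cite{AHR98}.

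Restricted models suggest that each dimension costs a logarithmic factor. Fredman~\cite{F81} proved an $\Omega(\log^d n)$ semigroup bound for mixed sequences of updates and orthogonal range queries. Afshani, Arge and Larsen~\cite{AAL12} proved that reporting the stabbed rectangles on a pointer machine takes $\log^{d-1-o(1)}n$ time in $n\log^{O(1)}n$ space, even without updates. Cell-probe lower bounds stop near $\log^2 n$; see~\cite{Ko26}. On the algorithmic side, special structures for a few dimensions and word packing save a constant number of logarithmic factors~\cite{CNRT18,CT17}. We know of no published structure that combines polylogarithmic queries with update time $\log^{cd+O(1)}n$ for a constant $c<1$, even when all rectangles are orthants.

{\bf Our Result.}
We obtain $c=1/2$ for arbitrary rectangles and priorities (Theorem~\ref{thm:main}). The table lists exponents of $\log n$, up to $o(1)$.
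\begin{center}
\begin{tabular}{l|ccc}
 & query & update & space per rectangle\\ \hline
\cite{AAY05,N11} & $d$ & $d$ & $d-1$\\
Theorem~\ref{thm:main} & $d$ & $d/2+1$ & $d/2+1$
\end{tabular}
\end{center}
The update exponent improves for every $d\ge3$, and the space exponent for every $d\ge5$. Our structure is randomized, but its answers are always correct. Its queries are slower than those of~\cite{N11} by a factor of $\log^{o(1)}n$, and the hidden constants are far too large for practical use.

We do not prove that $1/2$ is optimal, but a smaller constant would also improve on range trees. A point $x\in\mathbb{R}^r$ lies in $\prod_i[y_{2i-1},y_{2i}]$ exactly when $y\in\mathbb{R}^{2r}$ stabs an orthant determined by $x$. So $c<1/2$ would give $r$-dimensional range emptiness with polylogarithmic queries and update exponent $(1-\Omega(1))r+O(1)$.

{\bf Overview.}
Section~\ref{sec:structure} reduces an instance of size $N$ to small instances, called blocks, that are solved recursively. Chan~\cite{C01} used a recursion of this kind for dynamic convex hulls. For a slowly growing parameter $k$, a block has size about $N^{1/k}$ and a query visits $k^d$ blocks. A rectangle has $\Theta(k^d)$ candidate blocks, and we want to store it in only about $k^{d/2+1}$ of them. We may ignore every part of the rectangle that is hidden by rectangles of higher priority.

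Section~\ref{sec:online} treats the choice of blocks as an online covering problem. We adapt the multiplicative weights and threshold rounding of Alon et al.~\cite{AAABN06,AAABN09} to bounded block sizes. It then remains to show that a good choice exists when the whole update sequence is known.

Sections~\ref{sec:cover} and~\ref{sec:schedule} prove this. We split the rectangles into parts in which all members have the same kinds of neighbors; a related uniformization appears in~\cite{ANSTV07}. If two neighbors are compared coordinate by coordinate, one of them wins at least half of the comparisons. The same pigeonhole step underlies Seidel's proof of the asymptotic upper bound theorem~\cite{S95}. Lemma~\ref{lem:cover}, our main technical step, turns it into a bound on the number of blocks. Section~\ref{sec:updates} completes the analysis, and Appendix~A describes an auxiliary structure.

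\section{Blocks and Queries}\label{sec:structure}

We work on a word RAM. Coordinates and priorities are only compared. We break ties symbolically, so that all priorities are distinct, and all endpoints on an axis differ from each other and from the query coordinate. A deletion receives a handle to its rectangle. Logarithms are binary, and constants may depend on $d$.

An \emph{$N$-structure} starts empty and accepts at most $N$ insertions, mixed with deletions and queries. We write $m\le N$ for the number of insertions performed. If $N$ is below a large constant, the structure is a list. Otherwise let $k$ be the largest power of two not exceeding $\log\log N$, and put
\[
R=\lceil(2N)^{1/k}\rceil,\qquad \Delta=R^2 .
\]
We often use that a quantity of the form $2^{k^{O(1)}}\log N$ is at most $R$ for large $N$. In all trees the leaves have level $0$, and $\sep(x,y)$ is the level of the lowest common ancestor of two leaves $x,y$.

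{\bf Base Trees.}
Every axis has a weight-balanced B-tree~\cite{AV03} of height exactly $k$. Its leaves are the endpoints on that axis of all rectangles inserted so far, including deleted ones. Each node of level $j\ge1$ has an interval as its \emph{range}. The ranges on one level partition the axis and refine those on the level above.

Initially the tree is a path. A node of level $j$ that reaches $2R^j$ leaves is split between two of its children, as evenly as possible, into two new nodes. Splits are performed bottom-up, and the root never splits. A new node has between $R^j/2$ and $3R^j/2$ leaves. This gives two facts.
\begin{itemize}
\item[(T1)] A node has at most $4R$ children at a time, and at most $12R\le\Delta$ during its life.
\item[(T2)] A tree has at most $4m/R^j$ splits on level $j$. Hence the numbers of leaves below the split nodes sum to $O(km)$.
\end{itemize}

A \emph{side} $l$ is an axis together with the word ``left'' or ``right''. Let $s[l,j]$ be the level-$j$ ancestor of the endpoint of $s$ on side $l$. \emph{Outside} means further left for a left side and further right for a right side. Let $\lambda_i(s)$ be the value of $\sep$ for the two endpoints of $s$ on axis $i$. Splits can only increase it.

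{\bf Patterns.}
A \emph{pattern} of $s$ is a vector $\mu\in\{0,\dots,k-1\}^{2d}$, indexed by sides, in which the larger of the two entries of axis $i$ equals $\lambda_i(s)-1$ for every $i$. A rectangle $z$ \emph{dominates} $(s,\mu)$ if $p(z)>p(s)$ and, on every side $l$, either $z[l,\mu_l]=s[l,\mu_l]$ or the endpoint of $z$ is outside that of $s$.

A point $q\in s$ determines a vector $\mu$: for a side $l$ of axis $i$, let $\mu_l+1$ be the lowest level $j\ge1$ such that the range of $s[l,j]$ contains $q_i$. This vector is a pattern. Indeed, $q_i$ is in the range of the lowest common ancestor of the two endpoints, and it is not in the ranges of two different children.

Every rectangle that dominates this pattern contains $q$. If $z[l,\mu_l]=s[l,\mu_l]$, then both endpoints are in a range that misses $q_i$, so they are on the same side of $q_i$. The other alternative is immediate.

{\bf Open Patterns.}
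Update number $u$ has time $2u$. The odd times between updates are called \emph{moments}. Let $b(s)$ be the insertion time of $s$. We regard times as the leaves of a complete $\Delta$-ary \emph{time tree} of height $k$; it has $\Delta^k\ge4N^2$ leaves. The \emph{age} of $s$ at moment $t$ is $a=\sep(b(s),t)-1$. A rectangle $z$ is \emph{old enough} for $s$ if $b(z)<b(s)$ or $\sep(b(z),b(s))\le a$. A rectangle is \emph{live} if it is currently in $S$.

\begin{proposition}\label{prop:open}
We can deterministically maintain a set of \emph{open} patterns for each live rectangle $s$ so that the following holds at every moment.
\begin{itemize}
\item[(i)] If a pattern $\mu$ is not open, then some live rectangle dominates $(s,\mu)$.
\item[(ii)] If at least $\Delta^{6d+2}$ live rectangles that are old enough for $s$ dominate $(s,\mu)$, then $\mu$ is not open.
\end{itemize}
There are $mk^{O(1)}$ changes to these sets, and the total time is $mk^{O(1)}\log N$.
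\end{proposition}

The proof is in Appendix~A.

{\bf Blocks and Slots.}
A \emph{block} is a $d$-tuple of internal nodes, one from each base tree. It owns a recursive structure that holds some live rectangles. Nonempty blocks are kept in a balanced search tree.

A \emph{slot} chooses a side $\kappa_i$ and a level $j_i\in\{1,\dots,k\}$ for every axis $i$. There are $K=(2k)^d$ slots. To \emph{store} $s$ in a slot is to put a copy of $s$ into the block $(s[\kappa_i,j_i])_{i\le d}$. The slot \emph{covers} a pattern $\mu$ if $j_i>\mu_{\kappa_i}$ for all $i$. We maintain one invariant:
\begin{equation}\label{eq:inv}
\text{every open pattern of $s$ is covered by a slot in which $s$ is stored.}
\end{equation}

{\bf Search Procedure.}
For a query $q$, we find the search path of $q_i$ in each base tree. We recursively query the $k^d$ blocks formed by the nodes of these paths, and return the best answer.

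Let $s$ be the correct answer and let $\mu$ be the pattern of $s$ determined by $q$. No live rectangle dominates $(s,\mu)$, so $\mu$ is open. By~\eqref{eq:inv}, $s$ is stored in a slot that covers $\mu$. The nodes of that slot's block contain the coordinates of $q$ in their ranges, so the query visits the block and finds $s$.

\section{Choosing the Slots Online}\label{sec:online}

The trees and the open patterns depend only on the update sequence. A \emph{schedule} for a sequence gives, for every moment, a set of pairs $(s,\sigma)$ of a live rectangle and a slot, such that storing these pairs would satisfy~\eqref{eq:inv}. Its \emph{cost} is the number of times that a pair enters the set. Its \emph{load} is the largest number of pairs in one block at one moment. A schedule may depend on future updates.

\begin{lemma}\label{lem:schedule}
Every update sequence has a schedule of cost $mk^{d/2+1+o(1)}$ and load at most $B_0=\Delta^{O(\log^2k)}$, where $B_0$ depends only on $N$ and $d$.
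\end{lemma}

Here and below, $o(1)$ refers to $k\to\infty$. We prove the lemma in Section~\ref{sec:schedule}. The data structure needs to know only $B_0$. Put $B=\lceil2KB_0\log(4K)\rceil$.

\begin{lemma}\label{lem:online}
We can maintain~\eqref{eq:inv} online with at most $B$ copies in each block. The expected number of times that a rectangle is newly stored in a slot is $mk^{d/2+1+o(1)}$. The time spent outside the recursive structures is $mk^{O(1)}\log N$.
\end{lemma}

\begin{proof}
{\bf Weights.} Each pair $(s,\sigma)$ has a weight $x_{s,\sigma}$, initially $0$. The weight of a pattern of $s$ is the total weight of the slots of $s$ that cover it. After an update we repeat the following while some open pattern has weight less than $1$.
\begin{enumerate}
\item \emph{Boost:} replace $x$ by $\max(2x,1/K)$ in every slot that covers this pattern.
\item \emph{Flush:} in every block with more than $B$ pairs of positive weight, set all weights to $0$.
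\end{enumerate}
A boost adds less than $2$ to the total weight, and all weights stay below $2$. A split of a tree node only distributes the pairs of a block between two blocks. A boost makes at most $K$ weights positive, and a flush resets more than $B$. So $X$ boosts cause at most $KX/B$ flushes.

Fix the schedule of Lemma~\ref{lem:schedule}, and let $Y$ be its cost. Consider the potential
\[
\Psi=\sum_{(s,\sigma)\text{ currently scheduled}}\log\frac{2}{\max(x_{s,\sigma},\,1/(2K))}.
\]
Each term lies between $0$ and $\log(4K)$. A boost lowers $\Psi$ by at least $1$, because a scheduled slot covers the boosted pattern. A flush raises $\Psi$ by at most $B_0\log(4K)$. Therefore the number $X$ of boosts so far satisfies
\[
X\le Y\log(4K)+\frac{KX}{B}\,B_0\log(4K)\le Y\log(4K)+\frac X2 .
\]
Thus the loop terminates, and $X\le2Y\log(4K)$.

{\bf Rounding.} Let $\gamma=\lceil4\ln K\rceil$. When $s$ is inserted, each of its slots draws an independent uniform threshold from $\{1,\dots,K\}$. The slot is \emph{selected} while $\gamma Kx_{s,\sigma}$ is at least its threshold. Call $s$ \emph{unlucky} if some vector in $\{0,\dots,k-1\}^{2d}$ has weight at least $1$ but is covered by no selected slot.

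When the loop ends, an unlucky rectangle is stored in all its slots of positive weight. Every other rectangle is stored in exactly its selected slots. We remove old copies before adding new ones. This gives~\eqref{eq:inv} and the bound $B$.

The weights do not depend on the thresholds. Hence the expected number of times that a slot becomes selected is at most $2\gamma X$. At a given moment, a rectangle is unlucky with probability at most $k^{2d}e^{-\gamma}\le K^{-2}$. Its slots are reconsidered only after its weights change, which happens at most $(K+1)X$ times over all rectangles. So unlucky rectangles account for at most $(K+1)X\cdot K^{-2}\cdot K\le2X$ further copies in expectation. The total is $O(Y\log^2K)$.

We examine a rectangle only when its weights, its open patterns or its ancestors change. One examination takes $k^{O(1)}\log N$ time, which gives the time bound.
\end{proof}

\section{A Covering Lemma for Products of Trees}\label{sec:cover}

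This section is purely combinatorial. Let $I$ be a set of $D=2d+2$ coordinates, and let $\star$ be one more coordinate, which will represent the priority. Every coordinate has an ordered tree of height $k$ and degree at most $\Delta$. A \emph{point} chooses a leaf in each tree, and different points have different $\star$-leaves. In the application, smaller leaves are better.

The \emph{type} of an ordered pair $(x,y)$ of distinct points is the integer vector $w$, indexed by $I\cup\{\star\}$, with $|w_l|=\sep(x_l,y_l)$ and with $w_l<0$ exactly when $y_l<x_l$. For $c\in\{0,\dots,k-1\}^I$, two points are in the same \emph{$c$-cell} if $\sep(x_l,y_l)\le c_l$ for all $l\in I$. Cells do not restrict $\star$. Vectors are compared coordinatewise, $\ue_l$ is a unit vector, and $\mathbf 1$ is the all-ones vector.

{\bf Profiles.}
A \emph{profile} consists of a nondecreasing function $h:\{0,\dots,k-1\}^I\to\mathbb{Z}_{\ge0}$ and a set $W=-W$ of types with two properties.
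\begin{itemize}
\item[(P1)] If $c\le c'\le c+\mathbf 1$, then $h(c')\le h(c)+D+1$.
\item[(P2)] Suppose that $\emptyset\ne L\subseteq I$, and that for each $l\in L$ an integer $1\le g_l\le c_l$ satisfies $h(c-g_l\ue_l)\le h(c)-4$. Then there are $w,w'\in W$ with
\[
|w_l|,|w'_l|\le c_l\ \ (l\in I),\qquad |w_l|>c_l-g_l\ \ (l\in L),\qquad w'_\star<-|w_\star| .
\]
\end{itemize}
Informally, a $c$-cell holds about $\Delta^{h(c)}$ points, and $W$ lists the steps that can be taken from every point.

\begin{lemma}\label{lem:uniform}
A set of at most $N$ points can be partitioned into $2^{k^{O(1)}}\log N$ parts so that each part has a profile $(h,W)$ with the following properties.
\begin{itemize}
\item[(a)] Every $c$-cell contains fewer than $\Delta^{h(c)+1}$ points of the part.
\item[(b)] Let $x^0$ be in the part, and let $w^1,\dots,w^r\in W$ with $0\le r\le D+1$. Then the given set has points $x^1,\dots,x^r$ such that $(x^{i-1},x^i)$ has type $w^i$. Moreover, for every $c$, the $c$-cell of $x^r$ contains at least $\Delta^{h(c)}$ points $y$ of the given set with $y_\star\le x^r_\star$.
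\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the set of points not yet assigned. It suffices to find a part that contains a $2^{-k^{O(1)}}$ fraction of $P$.

Let $\rho_x(c)$ be the number of points $y\in P$ in the $c$-cell of $x$ with $y_\star\le x_\star$. The function $c\mapsto\lfloor\log_\Delta\rho_x(c)\rfloor$ is nondecreasing, and there are at most $(k+1)^{k^D}$ such functions. Let $h$ be the most frequent one, and let $X$ be the set of points that have it.

There are at most $\tau=(2k+1)^{D+1}$ types. Put $\alpha=1/(2(D+1)\tau)$. While some subset of $X$ of size at least $\alpha|X|$ realizes fewer types than $X$, replace $X$ by that subset. This happens at most $\tau$ times. So at the end $|X|\ge2^{-k^{O(1)}}|P|\ge|P|/\Delta$. Let $W$ be the set of types realized in $X$.

Put $X_0=X$. Let $X_{i+1}$ consist of those $x\in X_i$ that have, for every $w\in W$, a point $y\in X_i$ with $(x,y)$ of type $w$. The points that fail for one type $w$ contain no pair of type $w$, so there are fewer than $\alpha|X|$ of them. Hence $|X_{D+1}|\ge|X|/2$. We take $X_{D+1}$ as the part. Property (b) follows by choosing $x^i\in X_{D+1-i}$. Property (a) holds for all of $X$: in a given cell, consider the point of $X$ with the largest $\star$-leaf.

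It remains to verify (P1) and (P2). Every $c$-cell that meets $X$ contains at least $\Delta^{h(c)}$ points of $P$. Since $|X|\ge|P|/\Delta$, some $c$-cell contains at least $\Delta^{h(c)-1}$ points of $X$.

For (P1), apply this to $c'$. A $c'$-cell is a union of at most $\Delta^D$ $c$-cells, so $\Delta^{h(c')-1}<\Delta^{D+h(c)+1}$.

For (P2), note that $h(c)\ge4$. Let $Z$ be a set of at least $\Delta^{h(c)-1}$ points of $X$ in one $c$-cell. Let $v$ be the lowest common ancestor of their $\star$-leaves, and let $j\ge1$ be its level. Some pair in $Z$ has a type $w'$ with $w'_\star=-j$. Some child of $v$ has at least $\Delta^{h(c)-2}$ points of $Z$ below it; let $x$ be one of them. The $(c-g_l\ue_l)$-cells of $x$, for $l\in L$, together contain fewer than $D\Delta^{h(c)-3}\le\Delta^{h(c)-2}$ points of $X$. So some point $y\in Z$ below the same child avoids all these cells. Take $w$ to be the type of $(x,y)$.
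\end{proof}

{\bf Closed Vectors.}
Fix a profile. Suppose that some coordinates of $I$ are \emph{fixed} to given values, and call the other coordinates of $I$ \emph{active}. We consider only vectors $\mu\in\{0,\dots,k-1\}^{I\cup\{\star\}}$ that have the given values. When we write $h(\mu)$ or compare $\mu$ with a vector indexed by $I$, we ignore $\mu_\star$. A type $w\in W$ is \emph{allowed} if $|w_l|$ is at most the given value on every fixed coordinate.

A vector $\nu\ge\mu$ is \emph{reachable} from $\mu$ if there is a set $F$ of allowed types such that
\begin{itemize}
\item[(R1)] $-\nu_l-1\le w_l\le\nu_l$ for all $w\in F$ and all $l\in I\cup\{\star\}$;
\item[(R2)] for every $l$ with $\nu_l>\mu_l$, some $w\in F$ has $w_l=-\nu_l-1$.
\end{itemize}
We may assume that $|F|\le D+1$.

To interpret this, take one step of every type in $F$. By (R1), no step makes the level-$\nu_l$ ancestor in coordinate $l$ larger. By (R2), some step makes it smaller whenever $\nu_l>\mu_l$. So if the walk leads from $x$ to $y$, then for every $l\in I\cup\{\star\}$,
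\begin{equation}\label{eq:walk}
\text{the level-$\nu_l$ ancestor of $y_l$ is smaller than that of $x_l$, or they are equal and $\nu_l=\mu_l$.}
\end{equation}

Reachability is transitive, by taking the union of the two sets $F$. Call $\mu$ \emph{closed} if it reaches only itself. Every vector reaches a closed one. A closed vector stays closed if we fix another coordinate to its value, because fewer types are then allowed. Finally, if $\mu$ is closed and $w$ is allowed, then
\begin{equation}\label{eq:closed}
w\le\mu\quad\text{implies}\quad w\ge-\mu-\mathbf 1 .
\end{equation}
Otherwise $F=\{w\}$ would reach the coordinatewise maximum of $\mu$ and $-w-\mathbf 1$, which differs from $\mu$.

\begin{lemma}\label{lem:step}
Suppose that some coordinate is active, and that $\mu$ is closed with $\mu_l<k-1$ for all active $l$. Then there is a closed $\mu'\ge\mu$ that exceeds $\mu$ in some active coordinate, and by at most $1$ in every active coordinate.
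\end{lemma}

\begin{proof}
For each active $l$, let $\nu^l$ be a closed vector reached from $\mu+\ue_l$ by a set $F_l$. Suppose that no $\nu^l$ qualifies. Then each active $l$ has an active $\pi(l)$ with $\nu^l_{\pi(l)}\ge\mu_{\pi(l)}+2$. Let $C$ be a cycle of $\pi$, and put $\nu=\max_{l\in C}\nu^l$ and $F=\bigcup_{l\in C}F_l$.

We claim that $F$ reaches $\nu$ from $\mu$. Condition (R1) is clear. Let $\nu_i>\mu_i$, and choose $l\in C$ with $\nu_i=\nu^l_i$. If $i=l$, then $i\in C$, and so $\nu_i\ge\mu_i+2$. Thus $\nu^l_i>(\mu+\ue_l)_i$ whether or not $i=l$, and $F_l$ contains the type required by (R2). Since $\nu\ne\mu$, this contradicts the closedness of $\mu$.
\end{proof}

{\bf Covering the Closed Vectors.}
There are $k^d$ ways to assign $d$ active coordinates. The next lemma covers all closed vectors with small $h$ by about the square root of that number.

\begin{lemma}\label{lem:cover}
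Suppose that $d$ coordinates are active. There is a set $\cC\subseteq\{0,\dots,k-1\}^I$ of at most $k^{d/2+o(1)}$ vectors with the given fixed values such that
\begin{itemize}
\item every $c\in\cC$ has $h(c)\le H^*$, where $H^*=O(\log^2k)$ depends only on $k$ and $d$;
\item every closed $\mu$ with $h(\mu)\le6d+2$ satisfies $\mu\le c$ for some $c\in\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
\beta=2^{\lceil\sqrt{\log k}\,\rceil},\qquad G=4d\log k+D+1,\qquad H^*=6d+2+(d+d\log k)G,
\]
and $\Lambda=2(2\log k+2)^d(H^*+1)$. A dyadic interval is a set $\{ir,\dots,(i+1)r-1\}$ with $r$ a power of two.

An \emph{instance} consists of $e\le d$ active coordinates, values for the other coordinates of $I$, a dyadic interval $J_l$ of length $r_l$ for every active $l$, and a bound $H$. Its \emph{members} are the closed vectors $\mu$ with $h(\mu)\le H$ and $\mu_l\in J_l$ for all active $l$. Its \emph{volume} is $V=\prod r_l$. We start with $e=d$, $V=k^d$ and $H=6d+2$.

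We replace an instance with $e>0$ by several new ones, so that every member is at most some member of a new instance. In a new instance, $e+\log_\beta V$ is smaller by at least $1$ and $H$ is larger by $G$. Hence $H$ never exceeds $H^*$. An instance with $e=0$ that has a member contributes its fixed values to $\cC$. We show by induction that an instance contributes at most
\[
\Phi(e,V)=\sqrt V\,(2d\beta)^e\,\Lambda^{\log_\beta V}
\]
vectors. This proves the lemma, because $\Phi(d,k^d)=k^{d/2}\,2^{O(\sqrt{\log k}\log\log k)}$. The bound holds for $e=0$, since $\Phi(0,1)=1$.

Let $e>0$. Divide each $J_l$ into \emph{short} dyadic intervals of length $\max(1,r_l/\beta)$. Start from a member $\mu^0$ and apply Lemma~\ref{lem:step} repeatedly. Stop at the first vector $\mu$ for which
\begin{itemize}
\item[(A)] some active $\mu_l$ is the last element of its short interval, or
\item[(B)] $h(\mu)>H+4d\log k$.
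\end{itemize}
The vector $\mu\ge\mu^0$ is closed and lies in the same short intervals as $\mu^0$. By (P1), $h(\mu)\le H+G$.

{\bf Case (A).} We fix coordinate $l$ to the value $\mu_l$. There are at most $d\beta$ choices of $l$ and $\mu_l$. So the resulting instances contribute at most $d\beta\,\Phi(e-1,V)=\Phi(e,V)/2$.

{\bf Case (B), when (A) fails.} All short intervals now have length $r_l/\beta\ge2$. Choose a power of two $1\le g_l\le r_l$ for every active $l$. Let $c(g)$ be the vector indexed by $I$ that is obtained from $\mu$ by rounding each active $\mu_l$ down to a multiple of $g_l$. We take a vector $g$ that maximizes
\[
h(c(g))+4\sum_l\log g_l ,
\]
and write $c=c(g)$ and $n_l=r_l/g_l$. We assign $\mu$ to the new instance with intervals $\{c_l,\dots,c_l+g_l-1\}$. Its volume is $V/\prod n_l$.

Some $n_l$ exceeds $\beta$. Otherwise $c\le\mu^0$, and the maximum is at most $H+4d\log k$. This is less than the value $h(\mu)$ attained by $g=\mathbf 1$.

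Let $L$ be the set of active $l$ with $n_l>1$. For $l\in L$, doubling $g_l$ must lower $h(c(g))$ by at least $4$, and so it must change the rounded vector. Therefore
\begin{equation}\label{eq:odd}
c_l\text{ is an odd multiple of }g_l,\qquad h(c-g_l\ue_l)\le h(c)-4\qquad(l\in L).
\end{equation}
Let $w,w'$ be the types given by (P2). Both are allowed, and $w'\le\mu$. By~\eqref{eq:closed}, $w'_\star\ge-\mu_\star-1$, and hence
\begin{equation}\label{eq:prio}
|w_\star|\le\mu_\star .
\end{equation}
We have $w_l\ne0$ for $l\in L$. Split $L$ into $L^+$ and $L^-$ according to the sign of $w_l$. Since $W=-W$, we may replace $w$ by $-w$ and assume that
\begin{equation}\label{eq:half}
\prod_{l\in L^+}n_l\le\Bigl(\prod_l n_l\Bigr)^{1/2}.
\end{equation}

The \emph{signature} of $\mu$ consists of $g$, the set $L^+$, and the values $c_l$ for $l\in L^+$. It determines $c_l$ for every $l\in I\setminus L^-$, because an active $l\notin L$ has $c_l=\min J_l$. We claim that at most $H^*+1$ different vectors $c$ occur with one signature.

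Let $\mu$ and $\tilde\mu$ have the same signature, with $\tilde\mu_\star\le\mu_\star$, and let $\tilde c,\tilde w$ belong to $\tilde\mu$. Then $\tilde w\le\mu$. Indeed, $\tilde w$ is negative on $L^-$. On $I\setminus L^-$ we have $\tilde w_l\le\tilde c_l=c_l\le\mu_l$. On $\star$ we use~\eqref{eq:prio} for $\tilde\mu$. So~\eqref{eq:closed} gives, for every $l\in L^-$,
\[
\tilde c_l-g_l<|\tilde w_l|\le\mu_l+1\le c_l+g_l .
\]
Both $\tilde c_l$ and $c_l$ are odd multiples of $g_l$, so $\tilde c_l\le c_l$. If $\tilde c\ne c$, then $\tilde c\le c-g_l\ue_l$ for some $l\in L^-$, and $h(\tilde c)<h(c)$ by~\eqref{eq:odd}. Thus different vectors $c$ with the same signature have different values of $h$ in $\{0,\dots,H^*\}$. The claim follows.

There are at most $(2\log k+2)^d$ choices of $g$ and $L^+$. By~\eqref{eq:half} and the claim, each choice leads to at most $(H^*+1)(\prod n_l)^{1/2}$ instances. Since $\prod n_l>\beta$, each of these contributes at most $\Phi(e,V)\,(\prod n_l)^{-1/2}/\Lambda$. So case (B) also contributes at most $\Phi(e,V)/2$.
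\end{proof}

\section{Proof of Lemma~\ref{lem:schedule}}\label{sec:schedule}

Append deletions of all remaining rectangles to the sequence, and let $f(s)$ be the deletion time of $s$. The base trees at the end of the sequence are called \emph{final}. Splits only refine ranges. So at every moment, the range of a final node lies inside the range of a current node of the same level.

An endpoint is \emph{early} if, on some level $j\ge1$ with more than one final node, it is among the first $R^{j-1}$ inserted leaves of its final level-$j$ ancestor. By (T2), such a level has at most $8m/R^j$ final nodes. Hence there are $O(km/R)$ early endpoints. A rectangle is \emph{typical} if it has no early endpoint.

A current node $v$ of level $j$ has fewer than $2R^j$ leaves. So its range includes at most $2R$ final level-$j$ nodes that hold an endpoint of a live typical rectangle. With (T1) this gives the following fact.
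\begin{itemize}
\item[(T3)] The endpoints of live typical rectangles below $v$ have at most $8R^2\le\Delta^2$ different final ancestors on level $j-1$.
\end{itemize}

{\bf Scheduling the Typical Rectangles.}
We regard typical rectangles as points in the sense of Section~\ref{sec:cover}. The set $I$ consists of the $2d$ sides, the insertion time and the deletion time.
\begin{itemize}
\item A side uses the final tree of its axis, ordered so that outside is smaller.
\item The two times use the time tree. Earlier insertions and later deletions are smaller.
\item The coordinate $\star$ uses a $\Delta$-ary tree of height $k$ over the priorities. Higher priorities are smaller.
\end{itemize}
We partition these points by Lemma~\ref{lem:uniform}.

The \emph{stage} of a live rectangle $s$ at moment $t$ is $(\lambda_1(s),\dots,\lambda_d(s),a,a')$. Here the $\lambda_i$ refer to the current trees, $a$ is the age, and $a'=\sep(f(s),t)-1$. Every entry is monotone in $t$. So $s$ passes through at most $(d+2)k$ stages, each during one time interval.

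Consider a part, a stage, and a choice $\kappa$ of one side $\kappa_i$ on every axis. Make these $d$ sides active. Fix the opposite side of axis $i$ to $\lambda_i-1$, the insertion time to $a$, and the deletion time to $a'$. Lemma~\ref{lem:cover}, applied to the profile of the part, gives a set $\cC$. While a rectangle of the part is in this stage, we schedule it, for every $\kappa$ and every $c\in\cC$, in the slot with sides $\kappa_i$ and levels
\[
j_i=\min(c_{\kappa_i}+1,\lambda_i).
\]
The cost per rectangle is at most $(d+2)k\cdot2^d\cdot k^{d/2+o(1)}=k^{d/2+1+o(1)}$.

{\bf Open Patterns Are Covered.}
Let $\mu$ be an open pattern of a typical rectangle $s$ at moment $t$. On each axis choose $\kappa_i$ so that the opposite side has the entry $\lambda_i-1$. Extend $\mu$ by $a$, $a'$ and $\mu_\star=0$. Let $\nu$ be a closed vector reachable from $\mu$. We claim that $h(\nu)\le6d+2$.

Suppose not. By Lemma~\ref{lem:uniform}(b), there is a walk from $s$ to a rectangle $y$ that satisfies~\eqref{eq:walk}. Since $\mu_\star=0$, we have $p(y)\ge p(s)$. Hence the $\nu$-cell of $y$ contains at least $\Delta^{6d+3}-1\ge\Delta^{6d+2}$ rectangles $z$ with $p(z)>p(s)$. By~\eqref{eq:walk}, every such $z$ and every $l\in I$ satisfy
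\[
z_l<s_l\qquad\text{or}\qquad\sep(z_l,s_l)\le\mu_l .
\]
On the sides, this shows that $z$ dominates $(s,\mu)$, because a common final ancestor implies a common current ancestor on the same level. On the insertion time, it shows that $z$ is old enough for $s$. The level-$a$ ancestor of $b(s)$ lies entirely before $t$, and the level-$a'$ ancestor of $f(s)$ lies entirely after $t$. So $b(z)<t<f(z)$, and $z$ is live. By Proposition~\ref{prop:open}(ii), $\mu$ is not open, a contradiction.

Therefore some $c\in\cC$ satisfies $c\ge\nu\ge\mu$. Since also $\mu_{\kappa_i}<\lambda_i$, the slot of $c$ covers $\mu$.

{\bf The Load.}
Fix a moment $t$ and a block. There are at most $2^{k^{O(1)}}\log N\le\Delta$ choices of a part, a stage, $\kappa$ and $c$; fix one of them. Let $c'\le c$ be obtained by replacing each $c_{\kappa_i}$ with $j_i-1$. We count the $c'$-cells that contain a rectangle scheduled in this block by this choice.

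The block determines the current node $s[\kappa_i,j_i]$. Since $j_i\le\lambda_i$, it also determines the current level-$\lambda_i$ node above both endpoints on axis $i$. By (T3), there are at most $\Delta^2$ possibilities for the final level-$c'_l$ ancestor on each side $l$. The level-$a$ ancestor of $b(s)$ is a child of the level-$(a+1)$ ancestor of $t$, so it has at most $\Delta$ possibilities. The same holds for $f(s)$.

So at most $\Delta^{2D}$ cells are involved. By Lemma~\ref{lem:uniform}(a), each has fewer than $\Delta^{H^*+1}$ rectangles of the part. The load due to typical rectangles is thus at most $\Delta^{H^*+2D+2}$.

{\bf The Remaining Rectangles.}
Fix $\mu\in\{0,\dots,k-1\}^{2d}$ and $a\in\{0,\dots,k-1\}$. Put two live rectangles in the same \emph{group} if they have the same current level-$\mu_l$ ancestor on every side $l$, and their insertion times have the same level-$a$ ancestor. Let $\kappa_i$ be a side with the smaller entry of $\mu$ on axis $i$. We schedule a non-typical rectangle $s$ in the slot with sides $\kappa_i$ and levels $\mu_{\kappa_i}+1$ while all of the following hold:
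\begin{itemize}
\item $\mu$ is a pattern of $s$;
\item the age of $s$ is $a$;
\item fewer than $\Delta^{6d+2}$ rectangles in the group of $s$ have higher priority.
\end{itemize}
By Proposition~\ref{prop:open}(ii), this covers every open pattern.

Each of the first two conditions holds during a time interval. While the age of $s$ is $a$, its group can only lose members. So $s$ enters the schedule at most once for each pair $(\mu,a)$, and the total cost is $O(km/R)\cdot k^{2d+1}\le m$.

For a fixed moment, block, $\mu$ and $a$, each of the $2d+1$ nodes that define the group of a scheduled rectangle is a child of a known node, as in the count above. So at most $\Delta^{2d+1}$ groups are involved, and each contributes at most $\Delta^{6d+2}$ rectangles. There are at most $\Delta$ pairs $(\mu,a)$. Hence Lemma~\ref{lem:schedule} holds with
\[
B_0=\Delta^{H^*+2D+2}+\Delta^{8d+4}=\Delta^{O(\log^2k)} .
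\]

\section{Updates and the Recursion}\label{sec:updates}

An update changes the base trees, then the open patterns, and then the stored copies as in Lemma~\ref{lem:online}. Each block is an $N'$-structure with $N'=2B$. When a block has used up its $N'$ insertions, we rebuild it from its at most $B$ rectangles. This at most doubles the number of recursive insertions.

{\bf Splitting the Blocks.}
When a node $v$ splits, every block that contains $v$ must be divided between the two new nodes. Let $P_v$ be the total number of copies in these blocks. Suppose that $P'$ of them belong to one new node and $P''\ge P'$ to the other. The second node takes over the existing recursive structures. Only the $P'$ copies of the first node are deleted and inserted again.

To bound these moves, use the potential $\sum_vP_v\log(1+P_v/R^{j(v)})$, where $j(v)$ is the level of $v$. Since $P_v\le2KR^{j(v)}$, storing a new copy raises it by $O(\log K)$. Removing a copy or splitting a node does not raise it. If a split on level $j$ has $P'\ge R^j$, then the potential drops by at least
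\[
P'\log\frac{1+2P'/R^j}{1+P'/R^j}\ge P'\log\frac32 .
\]
The splits with $P'<R^j$ move $O(km)$ copies in total, by (T2). Counting the copies and renaming the blocks takes $k^{O(1)}\log N$ time per leaf below a split node.

Altogether, $m$ insertions and the accompanying deletions cause $mk^{d/2+1+o(1)}$ recursive insertions in expectation. All other work takes $mk^{O(1)}\log N$ time.

\begin{theorem}\label{thm:main}
For every fixed $d$, a set of $n$ axis-parallel rectangles in $\mathbb{R}^d$ with priorities can be maintained so that a stabbing-max query takes $\log^{d+o(1)}n$ worst-case time, and an insertion or a deletion takes $\log^{d/2+1+o(1)}n$ expected amortized time. The expected space is $n\log^{d/2+1+o(1)}n$.
\end{theorem}

\begin{proof}
Let $Q(N)$ be the query time of an $N$-structure. Let $U(N)$ be the least number such that every update sequence with $m\le N$ insertions takes expected time at most $mU(N)$. The updates received by a block do not depend on the block's own random choices. Hence
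\[
U(N)\le k^{O(1)}\log N+k^{d/2+1+o(1)}\,U(N'),\qquad
Q(N)\le O(k^d\log N)+k^d\,Q(N').
\]
Since $\log\Delta=O((\log N)/k)$, we have
\[
\frac{\log N'}{\log N}=O\Bigl(\frac{\log^2k}{k}\Bigr).
\]
In particular $N'<N$ for large $N$, so the recursion ends.

Fix $\eps>0$. For all sufficiently large $N$,
\[
k^{d/2+1+o(1)}\Bigl(\frac{\log N'}{\log N}\Bigr)^{d/2+1+\eps}\le\frac12,\qquad
k^{d}\Bigl(\frac{\log N'}{\log N}\Bigr)^{d+\eps}\le\frac12,
\]
and both additive terms are at most $\log^{1+\eps}N$. Induction gives $U(N)=O(\log^{d/2+1+\eps}N)$ and $Q(N)=O(\log^{d+\eps}N)$. The structure does not depend on $\eps$, so these bounds hold for every $\eps>0$.

Finally, we use global rebuilding. For a set of $n$ rectangles we create a $(2n+2)$-structure, insert the rectangles, and start again after $\lfloor n/2\rfloor+1$ further updates. This changes the amortized time by a constant factor. The space is bounded by the update time spent since the last global rebuilding began.
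\end{proof}

\section*{Appendix A. Maintaining the Open Patterns}

We prove Proposition~\ref{prop:open}. All nodes in this appendix belong to the current trees.

{\bf Buckets and Frames.}
For each $\nu\in\{0,\dots,k-1\}^{2d}$, a live rectangle $s$ belongs to the \emph{bucket} $(s[l,\nu_l])_l$ of the \emph{frame} $(s[l,\nu_l+1])_l$. By (T1), a frame has at most $\Delta^{2d}$ different buckets during its life. A bucket keeps its rectangles in a balanced tree, ordered by priority, that supports selection.

Adding a rectangle to a bucket or removing one is an \emph{event} of the frame. When a node splits, we remove every live rectangle with an endpoint below it from all its buckets, and then add it to its new ones. By (T2), there are $mk^{O(1)}$ events in total.

{\bf Snapshots.}
Let $M=\Delta^{4d}$. At the end of an update, a frame takes a \emph{snapshot} if it has had at least $M$ events since its previous snapshot or its creation. For each bucket $u$, the snapshot records the $(M+1)$-th highest priority $y(u)$. If no such priority is recorded, then $y(u)=-\infty$. At every moment, fewer than $M$ events have followed the last snapshot. This has two consequences.
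\begin{itemize}
\item[(S1)] If $y(u)>-\infty$, then $u$ contains a rectangle of priority at least $y(u)$.
\item[(S2)] If $u$ contains $2M+1$ rectangles of priority greater than $x$, then $y(u)>x$.
\end{itemize}
For a bucket $u$ and a set $A$ of sides, let $\theta(u,A)$ be the maximum of $y(u')$ over the buckets $u'$ of the same frame such that $u'_l$ is outside $u_l$ for $l\in A$, and $u'_l=u_l$ for $l\notin A$. We compute this value when it is first needed and keep it until the next snapshot. One snapshot and all its values $\theta$ take $O(\Delta^{4d}\log N)$ time, which is $O(\log N)$ per event. Before the first snapshot all values are $-\infty$, and nothing is computed.

{\bf Certificates.}
A \emph{certificate} is a pair $(\nu,A)$; there are $(2k)^{2d}\le\Delta$ of them. It is \emph{valid} for $s$ if $p(s)<\theta(u,A)$, where $u$ is the bucket of $s$ for $\nu$. It \emph{excludes} a pattern $\mu$ if $\nu_l\le\mu_l$ for all $l\notin A$.

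We \emph{refresh} $s$ at the end of an update, after the snapshots, if $s$ was just inserted, if its age has changed, or if an ancestor of one of its endpoints was split. After a refresh, $s$ holds exactly its valid certificates. It loses a certificate as soon as the certificate becomes invalid, and it gains none until its next refresh. A pattern of $s$ is \emph{open} if no certificate held by $s$ excludes it.

There are $O(km)$ refreshes, and hence $mk^{O(1)}$ lost certificates. The moments at which the age of $s$ changes are known when $s$ is inserted, and we keep them in a priority queue. For each pair $(u,A)$, we keep the holders of the corresponding certificate in a heap ordered by priority. After a snapshot we extract those whose priority is at least the new $\theta(u,A)$. The open patterns of a rectangle can be recomputed in $k^{O(1)}$ time. This gives the stated bounds on time and on the number of changes.

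{\bf Property (i).}
Suppose that $s$ holds a certificate $(\nu,A)$ that excludes $\mu$. By (S1), there is a live $z$ with $p(z)>p(s)$ that is outside $s$ on the sides in $A$ and has $z[l,\nu_l]=s[l,\nu_l]$ on the other sides. On those sides $\nu_l\le\mu_l$, so $z$ dominates $(s,\mu)$.

{\bf Property (ii).}
Let $t$ be the current moment, and let $t_0$ be the moment of the last refresh of $s$. Between $t_0$ and $t$, neither the age of $s$ nor the ancestors of its endpoints have changed. In particular, every live rectangle that is old enough for $s$ has been live throughout $[t_0,t]$.

Let $z$ be such a rectangle that dominates $(s,\mu)$. Let $A$ be the set of sides with $z[l,\mu_l]\ne s[l,\mu_l]$. For $l\notin A$ put $\nu_l=\mu_l$. For $l\in A$ let $\nu_l+1$ be the lowest level $j$ with $z[l,j]=s[l,j]$. Throughout $[t_0,t]$, the rectangle $z$ is in one of the buckets $u'$ that define $\theta(u,A)$, where $u$ is the bucket of $s$ for $\nu$.

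Among $\Delta^{6d+2}$ such rectangles, at least $\Delta^{6d+1}$ give the same certificate $(\nu,A)$. At each moment of $[t_0,t]$, one bucket contains at least $\Delta^{4d+1}\ge2M+1$ of them. By (S2), the certificate has been valid at all these moments. So $s$ holds it, and it excludes $\mu$. \qed

\end{document}
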